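# Generalized Mercer Kernels and the Banach Spaces They Reproduce

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Ye constructed $p$-norm reproducing kernel Banach spaces (RKBSs) from kernels with an independent and suitably summable expansion. For positive definite kernels they assumed a summability condition on the eigenvalues and eigenfunctions. We replace independence by a weaker condition that is necessary and sufficient for such a space to exist. We then show that every continuous positive definite kernel of infinite rank on a compact space is the two-sided reproducing kernel of a $p$-norm RKBS for all $1<p<\infty$, and that this range is optimal. In fact, we determine exactly which separable Banach spaces admit all these kernels. A universal positive definite kernel is the two-sided reproducing kernel of an isometric copy of every separable infinite dimensional Banach space. Finally, we find the sharp smoothness thresholds for kernels on $[0,1]^d$ that need not be symmetric or definite.

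# 1. Introduction

A positive definite kernel determines one Hilbert space, but it can reproduce the functions of many Banach spaces. Our purpose is to decide which Banach spaces occur.

## 1.1. Kernels and Norms

A kernel method involves two choices. The kernel measures the similarity of data, and the norm imposes a geometry on the solutions, such as sparsity or uniform convexity. One would like to make these choices separately.

We say that a kernel $K$ *reproduces* a Banach space $Z$ if $K$ is the two-sided reproducing kernel of an RKBS isometric to $Z$ (Definition 2.1). Throughout, scalars are real and **$Z$ is separable and infinite dimensional**. We write $Z_p=\ell_p$ for $1\le p<\infty$ and $Z_\infty=c_0$, and $q$ is the exponent conjugate to $p$.

## 1.2. Overview of Known Constructions

Paper [ZXZ] introduced RKBSs and built them from two feature maps whose ranges have dense spans. Paper [LZZ] unified the later constructions under a density condition of the same type.

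The memoir [XY] of Xu and Ye starts from a generalized Mercer kernel $K(x,y)=\sum_n\phi_n(x)\psi_n(y)$. Its main theorem states that $K$ reproduces $\ell_p$, $1<p<\infty$, if the expansion is independent and
$$\sum_n|\phi_n(x)|^q<\infty,\qquad \sum_n|\psi_n(y)|^p<\infty\qquad\text{for all }x,y. \tag{C-$p$}$$
For a positive definite kernel with eigenvalues $\lambda_n$ and eigenfunctions $e_n$, the memoir assumes
$$\sum_n\lambda_n^{1/2}|e_n(x)|<\infty\qquad\text{for all }x. \tag{C-PDK}$$
It then obtains two-sided spaces for $1<p\le\infty$ and a right-sided space for $p=1$.

Other constructions treat particular scales of spaces. Paper [FHY] uses Fourier transforms of positive definite functions. Papers [SZH, WSZ] put $\ell_p$ norms on the coefficients of series in the kernel itself. Paper [He] finds all pairs of Bessel potential spaces that have a Matérn kernel. Two general questions are raised in [JT] and [He], respectively:

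- Which kernels induce an RKBS?
- Which RKBSs have a given kernel?

We study the first question for $p$-norm spaces, and the second for separable two-sided spaces up to isometry.

## 1.3. Main Results

Chapters 2 and 3 remove the density and independence hypotheses. It suffices that the expansion take its values in spaces spanned by the sections of the kernel, and this is also necessary (Theorems 2.5, 3.1 and 3.2). For universal kernels, whose sections span dense subspaces of the continuous functions, the criterion becomes a condition on finite matrices (Theorem 3.3).

Chapters 4 and 5 give results that assume no expansion at all. In the table, $K$ is continuous, has infinite rank, and is defined on compact domains. The smoothness class $\mathcal C^s$ refers to the domain $[0,1]^d$.

| Hypothesis on $K$ | Spaces reproduced | Sharpness | Theorems |
|---|---|---|---|
| positive definite | every $Z$ with uniformly complemented $\ell_2^n$, including $\ell_p$ for $1<p<\infty$ | fails for every other $Z$, including $\ell_1$ and $c_0$ | 4.1 |
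| positive definite, universal | every $Z$ | | 4.3 |
| positive definite, Hölder on a subset of $\mathbb R^d$ | every $Z$ with an unconditional basis | | 4.3 |
| universal | $\ell_1$ and $c_0$ | | 3.3 |
| $\mathcal C^s$, $s>d/2$ | every $Z$ with an unconditional basis | at $s=d/2$, one kernel reproduces none of them | 5.1, 5.3 |
| universal, $\mathcal C^s$, $s>d/\max(p,q)$ | $\ell_p$, $1<p<\infty$ | fails at $s=d/\max(p,q)$ | 5.1, 5.4 |

All the spaces obtained are two-sided, also for $p=1$. Our expansions depend on $p$ and need not be symmetric. Remark 4.2 shows that symmetry cannot be kept in general.

# 2. Reproducing Kernel Banach Spaces

This chapter expresses the reproducing properties as a factorization of an operator. We then show that a degenerate factorization can be perturbed into a nondegenerate one without changing the kernel.

## 2.1. Reproducing Kernels and Factorizations

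Let $K:\Omega\times\Omega'\to\mathbb R$. The functions $K(\cdot,y)$ and $K(x,\cdot)$ are its *sections*. The kernel has *infinite rank* if the sections of either kind span an infinite dimensional space. A *Banach function space* is a Banach space of functions on which the point evaluations $\delta_x$ are continuous.

**Definition 2.1** ([XY]). A Banach space $\mathcal B$ of functions on $\Omega$ is a *two-sided RKBS* with kernel $K$ if its dual $\mathcal B^*$ is identified with a space of functions on $\Omega'$ such that $K(\cdot,y)\in\mathcal B$, $K(x,\cdot)\in\mathcal B^*$, and
$$\langle f,K(x,\cdot)\rangle=f(x),\qquad \langle K(\cdot,y),g\rangle=g(y)\qquad(f\in\mathcal B,\ g\in\mathcal B^*).$$

We use three consequences of this definition.

**(F1)** By the Hahn–Banach theorem, the sections span a dense subspace of $\mathcal B$ and a weak\* dense subspace of $\mathcal B^*$. Conversely, a Banach function space in which the $K(\cdot,y)$ span a dense subspace is a two-sided RKBS with kernel $K$: identify a functional $g$ with $y\mapsto\langle K(\cdot,y),g\rangle$. Hence the property of reproducing $Z$ depends only on the isomorphism class of $Z$.

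**(F2)** Let $\mathcal B$ be separable, and let $\mathcal V$ be a linear space of functions closed under pointwise limits of sequences. If $\mathcal V$ contains all $K(\cdot,y)$, then it contains $\mathcal B$. If it contains all $K(x,\cdot)$, then it contains $\mathcal B^*$. For the second claim, $\mathcal V\cap\mathcal B^*$ is weak\* sequentially closed, hence weak\* closed by the Krein–Šmulian theorem. In particular, the measurability required in [XY] is inherited from the sections.

**(F3)** If $\mathcal B$ has a Schauder basis $(\phi_n)$ with coordinate functionals $(\psi_n)$, then $K(\cdot,y)=\sum_n\psi_n(y)\phi_n$ in $\mathcal B$. Thus $K$ is a generalized Mercer kernel, and an RKBS isometric to $Z_p$ has the form $\{\sum a_n\phi_n:a\in Z_p\}$ used in [XY].

We call Banach function spaces $E$ on $\Omega$ and $F$ on $\Omega'$ *ambient spaces* for $K$ if the sections belong to them and span dense subspaces. A *pair* $(S,V)$ consists of bounded operators
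$$S:Z\to E,\qquad V:F^*\to Z,\qquad\text{with }V^*Z^*\subseteq F.$$
It is a *factorization* of $K$ if $T:=SV$ satisfies $T\delta_y=K(\cdot,y)$ for all $y$. In this case $T^*\delta_x=K(x,\cdot)$. Therefore
$$T:F^*\to E\ \text{ and }\ T^*:E^*\to F\ \text{ have dense ranges, and so both are injective.} \tag{2.1}$$

Suppose that $S$ is injective and $V$ has dense range. Then $V^*$ is injective, and we may transfer the norms and the duality of $Z,Z^*$ to the function spaces $SZ$ and $V^*Z^*$. The sections correspond to $V\delta_y$ and $S^*\delta_x$. Since
$$\langle z,S^*\delta_x\rangle=(Sz)(x),\qquad \langle V\delta_y,z^*\rangle=(V^*z^*)(y),$$
the kernel $K$ reproduces $Z$.

## 2.2. Removing the Density Condition

We call a pair $(S,V)$ *slack* if the following hold.

- (a) $V$ is compact on some infinite dimensional subspace of $F^*$, and $S^*$ is compact on some infinite dimensional subspace of $E^*$.
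- (b) There is a norm-one projection $Q$ on $Z$, of infinite rank, such that $SQ$ and $QV$ are compact.

Compact perturbations preserve slackness. We write $u\otimes\xi$ for the operator $\zeta\mapsto\langle\zeta,\xi\rangle u$.

**Lemma 2.2.** *Let $Y$ be a Banach space, and let $G\subseteq Y$ and $G'\subseteq Y^*$ be finite dimensional with $\dim Y>\dim G+\dim G'$. There are unit vectors $e\in Y$ and $e^*\in Y^*$ such that $\langle e,e^*\rangle=1$, $G'$ annihilates $e$, and $e^*$ annihilates $G$.*

*Proof.* The subspace annihilated by $G'$ has dimension larger than $\dim G$. By the Krein–Krasnoselskii–Milman theorem [LT, Lemma 2.c.8], any such subspace contains a unit vector $e$ at distance $1$ from $G$. The Hahn–Banach theorem gives $e^*$. ∎

**Lemma 2.3.** *Let $(S,V)$ be slack, $u\in E$ and $v\in F$. There is a pair $(S',V')$, a compact perturbation of $(S,V)$, such that*
$$S'V'=SV+u\otimes v,\qquad \|S'-S\|\le2\|u\|,\qquad \|V'-V\|\le2\|v\|.$$

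*Proof.* We add the rank-one term in a nearly unused direction, and then correct the errors in the same way. We may assume $u,v\ne0$.

Let $\tau>0$ and $Y=QZ$. By compactness, $QV$ and $(S|_Y)^*$ map their unit balls to within $\tau$ of finite dimensional subspaces $G\subseteq Y$ and $G'\subseteq Y^*$. Apply Lemma 2.2 and extend $e^*$ to $Z$ by composing with $Q$. We obtain unit vectors with
$$\langle e,e^*\rangle=1,\qquad \|Se\|\le\tau,\qquad \|V^*e^*\|\le\tau.$$
Moreover,
$$(S+u\otimes e^*)(V+e\otimes v)=SV+u\otimes v+Se\otimes v+u\otimes V^*e^*. \tag{2.2}$$

Put $(u_1,v_1)=(u,v)$. At step $k$, apply (2.2) to the current pair and to $(u_k,v_k)$. Since $\tau$ is arbitrary, we can rescale the factors and write the last two terms as
$$-u_{2k}\otimes v_{2k}-u_{2k+1}\otimes v_{2k+1},$$
where $u_m\in E$ and $v_m\in F$ satisfy $\|u_m\|\le2^{1-m}\|u\|$ and $\|v_m\|\le2^{1-m}\|v\|$. After $k$ steps the product of the pair is
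$$SV+u\otimes v-\sum_{m=k+1}^{2k+1}u_m\otimes v_m.$$
The perturbations at step $k$ have rank at most one and norms $\|u_k\|$ and $\|v_k\|$. Hence the pairs converge to a pair with the stated properties. ∎

**Proposition 2.4.** *A slack factorization $(S_0,V_0)$ of $K$ has a compact perturbation $(S,V)$ that is a factorization of $K$, with $S$ injective and $V$ of dense range. In particular, $K$ reproduces $Z$.*

*Proof.* We use the Baire category theorem. Let $T=S_0V_0$, and let $\mathcal M$ be the set of pairs $(S,V)$ with $SV=T$ that are compact perturbations of $(S_0,V_0)$. This is a nonempty complete metric space under the operator norms. For $z\in Z$, $z^*\in Z^*$ and $\varepsilon>0$, the conditions
$$\operatorname{dist}(z,VF^*)<\varepsilon,\qquad \operatorname{dist}(z^*,S^*E^*)<\varepsilon \tag{2.3}$$
define open subsets of $\mathcal M$. We show that each is dense.

Fix $(S,V)\in\mathcal M$ and $0<\eta<1$. By (2.1), there is $\nu_0\in F^*$ with $\|Sz-T\nu_0\|<\eta^2$. By (a), we can add to $\nu_0$ a vector of arbitrarily large norm whose image under $V$ is arbitrarily small. So there is $\nu\in F^*$ such that $w:=z-V\nu$ satisfies
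$$\|Sw\|<\eta^2,\qquad \|\nu\|\ge(1+\|w\|)/\eta.$$
Choose $g\in F$ with $\nu(g)=1$ and $\|g\|\le2/\|\nu\|$, and put $V_1=V+w\otimes g$. Then
$$V_1\nu=z,\qquad \|V_1-V\|\le2\eta,\qquad SV_1=T+Sw\otimes g.$$
Apply Lemma 2.3 to $(S,V_1)$ with $u=-\eta^{-1}Sw$ and $v=\eta g$. This gives $(S',V')\in\mathcal M$ with $\|S'-S\|\le2\eta$ and $\|V'-V_1\|\le4\eta/\|\nu\|$. Hence $\|V'-V\|\le6\eta$ and $\|V'\nu-z\|\le4\eta$. The first set is therefore dense.

For the second set, use the dense range of $T^*$ to choose $\mu\in E^*$ in the same way, so that $w^*:=z^*-S^*\mu$ satisfies
$$\|V^*w^*\|<\eta^2,\qquad \|\mu\|\ge(1+\|w^*\|)/\eta.$$
Take $f\in E$ with $\mu(f)=1$ and $\|f\|\le2/\|\mu\|$. Then $S_1=S+f\otimes w^*$ satisfies $S_1^*\mu=z^*$ and $S_1V=T+f\otimes V^*w^*$. Lemma 2.3 with $u=\eta f$ and $v=-\eta^{-1}V^*w^*$ gives the corresponding estimates.

Now let $z$ run through a countable dense set, $z^*$ through a countable set separating the points of $Z$, and $\varepsilon$ through the numbers $1/n$. Some pair satisfies all the conditions (2.3). For this pair, $V$ has dense range and $S$ is injective. ∎

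For a continuous kernel on compact Hausdorff spaces, let $E_K\subseteq C(\Omega)$ and $F_K\subseteq C(\Omega')$ be the closed spans of the sections. We say that $K$ *continuously reproduces* $Z$ if the RKBS can be chosen with norm continuous feature maps $y\mapsto K(\cdot,y)$ and $x\mapsto K(x,\cdot)$.

**Theorem 2.5.** *A continuous kernel $K$ of infinite rank on compact Hausdorff spaces continuously reproduces $Z$ if and only if there are continuous maps $\Phi:\Omega\to Z^*$ and $\Psi:\Omega'\to Z$ with $K(x,y)=\langle\Psi(y),\Phi(x)\rangle$ and*
$$\langle z,\Phi(\cdot)\rangle\in E_K,\qquad \langle\Psi(\cdot),z^*\rangle\in F_K\qquad(z\in Z,\ z^*\in Z^*). \tag{2.4}$$

*Proof.* Given the maps, (2.4) defines operators $S:Z\to E_K$ and $R:Z^*\to F_K$. They are compact by the Arzelà–Ascoli theorem. Each $\nu\in F_K^*$ extends to a measure, so $R^*\nu=\int\Psi\,d\nu$ lies in $Z$. Thus $(S,R^*)$ is a factorization by compact operators. It is slack because $K$ has infinite rank, and Proposition 2.4 applies. The perturbed operators $S$ and $V^*$ are still compact, so they map unit balls to equicontinuous sets. This is the continuity of the feature maps.

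Conversely, take the feature maps of $\mathcal B$. They are bounded, so (F1) gives $\mathcal B\subseteq E_K$. If a measure $\nu$ annihilates $F_K$, then the $\mathcal B$-valued integral $\int K(\cdot,y)\,d\nu(y)$ is the zero function. Hence $\int g\,d\nu=0$ for all $g\in\mathcal B^*$. Therefore $\mathcal B^*\subseteq F_K$. ∎

*Comparisons:* The constructions in [ZXZ, LZZ] require the feature maps to have dense spans. Condition (2.4) asks only that a measure annihilating the sections also annihilate the corresponding feature map. It is vacuous for universal kernels. The related problem of covering a compact set by the range of an injective operator is studied in [FJPS]. Here two operators must be made injective while their pairing stays fixed.

# 3. Generalized Mercer Kernels

We now translate the factorization results into conditions on expansions. We treat pointwise summable expansions on arbitrary domains first, and continuous kernels afterwards.

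## 3.1. Constructing $p$-norm Reproducing Kernel Banach Spaces for $1<p<\infty$

An expansion satisfying (C-$p$) is *independent* if the maps $a\mapsto\sum a_n\phi_n$ on $\ell_p$ and $b\mapsto\sum b_n\psi_n$ on $\ell_q$ are injective. In [XY] independence is phrased for finite sums. We read it in the present sense, since the coefficient norms there require unique coefficients.

**Theorem 3.1.** *Let $1<p<\infty$ and let $K$ have infinite rank. The following are equivalent.*

1. *$K$ reproduces $\ell_p$.*
2. *$K$ has an independent expansion satisfying (C-$p$).*
3. *$K$ has an expansion satisfying (C-$p$), and ambient spaces $E,F$, such that $\sum a_n\phi_n\in E$ for all $a\in\ell_p$ and $\sum b_n\psi_n\in F$ for all $b\in\ell_q$. The sums are taken pointwise.*

*Proof.* Statement 1 implies 2 by (F3). Given 2, let $E$ and $F$ be the two coefficient spaces. Independence and the Hahn–Banach theorem show that they are ambient, which is 3.

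Assume 3. By the closed graph theorem, the two series define bounded operators $S:\ell_p\to E$ and $R:\ell_q\to F$. With $V=R^*$ we have a factorization. Our aim is to make it slack. We use two classical results.

- An injective operator that is not bounded below is compact on some closed infinite dimensional subspace (Kato; [LT, Proposition 2.c.4]).
- Every closed infinite dimensional subspace of $\ell_p$ contains an infinite dimensional subspace complemented in $\ell_p$. Every infinite dimensional complemented subspace of $\ell_p$ is isomorphic to $\ell_p$ (Pełczyński; [LT, 2.a.2 and 2.a.3]).

If $T=SV$ is invertible, then $E$ is isomorphic to a complemented subspace of $\ell_p$, hence to $\ell_p$. Statement 1 follows from (F1). Otherwise, (2.1) shows that neither $T$ nor $T^*$ is bounded below.

We first arrange that $V$ is compact on an infinite dimensional subspace. Since $V$ is injective, this already holds unless $V$ is an isomorphic embedding. In that case, choose a closed infinite dimensional $X\subseteq F^*$ such that $T|_X$ is compact and $VX$ is the range of a projection $P$ on $\ell_p$. Then $SP=T(V|_X)^{-1}P$ is compact.

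Since $p>1$, we can split the coordinates into finite blocks, with projections $\pi_0,\pi_1,\dots$, so that $\|SP\pi_j\|\le4^{-j}$ for $j\ge1$. Thus $SP=C_1C_2$, where $C_1=\sum2^jSP\pi_j$ and $C_2=\sum2^{-j}\pi_j$ are compact. On $\ell_p\oplus_p\ell_p=\ell_p$ define
$$\widetilde V=\big((I-P)V,\;C_2V\big),\qquad \widetilde S(a,b)=Sa+C_1b.$$
This is again a factorization, and $\widetilde V$ is compact on $X$. Moreover, $\widetilde S^*=(S^*,C_1^*)$ is compact on every subspace on which $S^*$ is compact.

Next apply the same procedure to the adjoint factorization of $T^*$ through $\ell_q$. By the last observation, it preserves the property just obtained. Hence (a) holds.

Finally, add a summand $\ell_p$ on which $S$ vanishes and in which $V$ has zero component. The projection onto it gives (b). Proposition 2.4 completes the proof. ∎

*Comparisons:* The implication 2 ⇒ 1 is the theorem of [XY]. Statement 3 allows dependent expansions. Its condition on ambient spaces cannot be dropped when $p\ne2$; see Remark 5.5.

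## 3.2. Constructing Reproducing Kernel Banach Spaces by Continuous Kernels

In the rest of this chapter, the domains are compact and $K$ is continuous and of infinite rank. Let $1\le p\le\infty$.

**Assumption (U-$p$).** There is an expansion $K(x,y)=\sum\phi_n(x)\psi_n(y)$ with $\phi_n\in E_K$, $\psi_n\in F_K$ and
$$\sup_x\|(\phi_n(x))_{n>N}\|_q+\sup_y\|(\psi_n(y))_{n>N}\|_p\longrightarrow0\qquad(N\to\infty).$$

We say that $Z$ *contains uniformly complemented $\ell_p^n$* if there is a constant $C$ such that, for every $n$, there are operators $i:\ell_p^n\to Z$ and $\pi:Z\to\ell_p^n$ of norm at most $C$ with $\pi i=I$.

**Theorem 3.2.** *The kernel $K$ continuously reproduces $Z_p$ if and only if it satisfies (U-$p$). In that case it continuously reproduces every $Z$ that contains uniformly complemented $\ell_p^n$.*

*Proof.* For necessity, take the coordinates of the maps in Theorem 2.5. Compact subsets of $Z_p$ and $Z_q$ have uniformly small tails, which gives (U-$p$) for $p>1$. For $p=1$, the map $\Phi$ takes values in $\ell_\infty$. Choose $t_n\to\infty$ so slowly that $(t_n\psi_n(y))$ still has uniformly small tails in $\ell_1$, and use $\phi_n/t_n$ and $t_n\psi_n$.

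For sufficiency, we place blocks of the expansion in biorthogonal positions in $Z$. Such blocking is standard in the factorization of compact operators [Jo].

First, $i$ and $\pi$ can be chosen with $\pi G=0$ and $i^*G'=0$, for any given finite dimensional $G\subseteq Z$ and $G'\subseteq Z^*$. To see this, take $m>\dim G+\dim G'$ and operators $i_0,\pi_0$ for $\ell_p^{nm}$. Split the coordinates into $n$ blocks of size $m$. In the $k$th block, apply Lemma 2.2 to the components of $\pi_0G$ and $i_0^*G'$, obtaining $e_k,e_k^*$. Then
$$ia=i_0\Big(\sum_ka_ke_k\Big),\qquad \pi z=\big(\langle\pi_0z,e_k^*\rangle\big)_{k\le n}$$
have the required properties with the same constant $C$.

By (U-$p$), we can cut the sequences $(\phi_n)$ and $(\psi_n)$ into matching finite blocks $\phi^j,\psi^j$ with
$$\sum_j\Big(\sup_x\|\phi^j(x)\|_q+\sup_y\|\psi^j(y)\|_p\Big)<\infty.$$
By the preceding paragraph, we can inductively choose $i_j,\pi_j$ of the matching dimensions, with norms at most $C$, such that $\pi_ji_j=I$ and $\pi_ji_k=0$ for $j\ne k$. The series
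$$\Phi=\sum_j\pi_j^*\phi^j,\qquad \Psi=\sum_ji_j\psi^j$$
converge uniformly and satisfy the hypotheses of Theorem 2.5. ∎

We shall combine this theorem with the following known facts.

- Every $Z$ with an unconditional basis contains uniformly complemented $\ell_r^n$ for some $r\in\{1,2,\infty\}$ [Tz]. So (U-1), (U-2) and (U-$\infty$) together imply that $K$ continuously reproduces all such spaces.
- Every uniformly convex $Z$, in particular $\ell_p$ for $1<p<\infty$, contains uniformly complemented $\ell_2^n$ [FT, Pi].
- The spaces $\ell_1$ and $c_0$ do not contain uniformly complemented $\ell_2^n$, by Grothendieck's theorem [DJT].

## 3.3. Universal Kernels

Extending the terminology of [MXZ], we call $K$ *universal* if $E_K=C(\Omega)$ and $F_K=C(\Omega')$. These spaces are separable, so the domains are then metrizable. We fix metrics on them.

For a finite matrix $M$, put
$$\gamma_p(M)=\inf\Big\{\max_a\|u_a\|_q\,\max_b\|v_b\|_p:\ u_a\in Z_q,\ v_b\in Z_p,\ M_{ab}=\langle u_a,v_b\rangle\Big\}.$$
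This is the factorization norm that governs Schur multipliers on $\ell_p$; see [Co]. Define
$$\omega_p(\delta)=\sup\gamma_p\Big(\big[K(x_a,y_b)-K(x_a',y_b')\big]_{a,b}\Big),$$
where the supremum is over all finite families with $\operatorname{dist}(x_a,x_a')\le\delta$ and $\operatorname{dist}(y_b,y_b')\le\delta$.

**Theorem 3.3.** *A universal kernel continuously reproduces $Z_p$ if and only if $\omega_p(\delta)\to0$ as $\delta\to0$. This always holds for $p=1$ and $p=\infty$.*

*Proof.* Under (U-$p$), the maps $\Phi=(\phi_n)$ and $\Psi=(\psi_n)$ are uniformly continuous. The entries of the matrix above equal
$$\langle\Psi(y_b),\Phi(x_a)-\Phi(x_a')\rangle+\langle\Psi(y_b)-\Psi(y_b'),\Phi(x_a')\rangle.$$
Since $\gamma_p$ is subadditive, $\omega_p(\delta)\to0$.

Conversely, choose $\delta_j\downarrow0$ with $\omega_p(\delta_j)<4^{-j}$. Take finite continuous partitions of unity $(h_a^j)$ and $(k_b^j)$, supported in balls of radius $\delta_j/2$ about points $x_a^j$ and $y_b^j$. Then
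$$K_j(x,y):=\sum_{a,b}h_a^j(x)k_b^j(y)K(x_a^j,y_b^j)$$
converges uniformly to $K$, and
$$(K_j-K_{j+1})(x,y)=\sum(h_a^jh_{a'}^{j+1})(x)\,(k_b^jk_{b'}^{j+1})(y)\,\big[K(x_a^j,y_b^j)-K(x_{a'}^{j+1},y_{b'}^{j+1})\big].$$
Only pairs $(a,a')$ and $(b,b')$ whose centres are within $\delta_j$ contribute. The matrix in brackets therefore factors through vectors of norm at most $2^{-j}$. Taking the indicated convex combinations, we obtain continuous feature maps for $K_{j+1}-K_j$, with values in $Z_q$ and $Z_p$ and bounded by $2^{-j}$.

Concatenate these maps with feature maps of the finite rank kernel $K_1$. The resulting maps are continuous and represent $K$. Condition (2.4) holds by universality, so Theorem 2.5 applies.

For $p=1,\infty$, taking standard unit vectors on the $\ell_1$ side gives $\gamma_p(M)\le\max|M_{ab}|$. Thus $\omega_p(\delta)\to0$ by uniform continuity. ∎

**Theorem 3.4.** *Let $K$ satisfy (U-2). Suppose that $E_K$ consists of all continuous functions vanishing on some closed set $\Gamma$, which may be empty. Then $K$ continuously reproduces every $Z$.*

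*Proof.* We first reproduce a subspace of $Z$ and then lift the feature map. For a finite dimensional $G\subseteq Z$ and $\varepsilon>0$, Mazur's lemma gives a subspace $W$ of finite codimension with $\|g\|\le(1+\varepsilon)\|g+w\|$ for $g\in G$ and $w\in W$. By Dvoretzky's theorem, $W$ contains a 2-isomorphic copy of $\ell_2^n$. Iterating with summable $\varepsilon$, we obtain a closed subspace $Y\subseteq Z$ with a Schauder decomposition into such copies, $n=1,2,\dots$. So $Y$ contains uniformly complemented $\ell_2^n$.

Theorems 3.2 and 2.5 give maps $\Phi:\Omega\to Y^*$ and $\Psi:\Omega'\to Y$ satisfying (2.4). In particular, $\Phi=0$ on $\Gamma$. By the Bartle–Graves theorem [BG], the restriction map $Z^*\to Y^*$ has a continuous right inverse $\sigma$ with $\sigma(0)=0$. The maps $\sigma\circ\Phi$ and $\Psi$ satisfy the hypotheses of Theorem 2.5 for $Z$. ∎

# 4. Positive Definite Kernels

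In this chapter we dispense with (C-PDK). A *Mercer kernel* is a continuous symmetric positive definite kernel on a compact Hausdorff space. Strict positive definiteness is not assumed.

## 4.1. Constructing Reproducing Kernel Banach Spaces without Eigenvalue Conditions

**Theorem 4.1.** *The following conditions on $Z$ are equivalent.*

1. *$Z$ contains uniformly complemented $\ell_2^n$.*
2. *Every Mercer kernel of infinite rank continuously reproduces $Z$.*
3. *Every Mercer kernel of infinite rank on $[0,1]$ reproduces $Z$.*

*They hold for every uniformly convex $Z$. They hold for $Z_p$ exactly when $1<p<\infty$.*

*Proof.* The reproducing kernel Hilbert space of a Mercer kernel is separable and is contained in $E_K$. For an orthonormal basis $(\phi_n)$ we have $K(x,y)=\sum\phi_n(x)\phi_n(y)$. By Dini's theorem, $\sum\phi_n(x)^2$ converges uniformly. Thus (U-2) holds, and 1 implies 2 by Theorem 3.2. Clearly 2 implies 3.

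Suppose that 1 fails. Choose $n_j$ such that every factorization $\pi i$ of the identity of $\ell_2^{n_j}$ through $Z$ has $\|\pi\|\|i\|\ge8^j$. Let $X$ and $H$ be the $\ell_\infty$-sum and the $\ell_2$-sum of the spaces $\ell_2^{n_j}$. Define $D:X\to H$ by $Du=(2^{-j}u_j)_j$.

The image under $D$ of the closed unit ball is compact and convex. It is therefore the range of a continuous map $\rho:[0,1]\to H$, obtained by mapping the Cantor set onto it and interpolating linearly. Then
$$K(x,y)=(\rho(x),\rho(y))_H \tag{4.1}$$
is a Mercer kernel of infinite rank.

Assume that $K$ is the two-sided reproducing kernel of a space $\mathcal B$ isometric to $Z$. For each $u\in X$, the function $(\rho(\cdot),Du)_H$ is a multiple of a section. It therefore belongs to both $\mathcal B$ and $\mathcal B^*$. The resulting linear maps $J:X\to\mathcal B$ and $J':X\to\mathcal B^*$ are bounded by the closed graph theorem. The reproducing property gives
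$$\langle Ju,J'v\rangle=(Du,Dv)_H.$$
On the $j$th summand this equals $4^{-j}(u,v)$. Hence $8^j\le4^j\|J\|\|J'\|$ for all $j$, which is impossible. So 3 fails.

The last two assertions follow from the facts listed after Theorem 3.2. ∎

**Remark 4.2.** A symmetric expansion need not exist. Take $n_j=2^{j^2}$ in (4.1), and suppose that $K(x,y)=\sum\phi_n(x)\phi_n(y)$ with $(\phi_n(x))\in\ell_r$ for all $x$, where $1\le r<2$. Then $(\phi_n(x))=U\rho(x)$ for a linear isometry $U:H\to\ell_2$. The closed graph theorem, applied to $UD:X\to\ell_r$, gives $\|Uh\|_r\le C2^j\|h\|$ on the $j$th summand.

On that summand the rows $u_n$ of $U$ satisfy $\|u_n\|\le1$ and $\sum\|u_n\|^2=n_j$. Averaging over a standard Gaussian vector $h$ gives
$$n_j\le\sum_n\|u_n\|^r\le C2^{jr}n_j^{r/2},$$
which is false for large $j$. So this kernel has no symmetric expansion satisfying (C-$p$) for any $p\ne2$, although it reproduces every $\ell_p$ with $1<p<\infty$.

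Either of two further hypotheses restores the endpoints $p=1,\infty$.

**Theorem 4.3.** *Let $K$ be a Mercer kernel of infinite rank on $\Omega$.*

1. *If $K$ is universal, then it continuously reproduces every $Z$.*
2. *If $\Omega\subseteq\mathbb R^d$ and $K$ is Hölder continuous with some positive exponent, then $K$ continuously reproduces every $Z$ with an unconditional basis.*

*Proof.* We have seen that (U-2) holds. Statement 1 is therefore a case of Theorem 3.4.

For 2, let $G$ be a centred Gaussian process with covariance $K$. We have $\mathbb E|G(x)-G(y)|^2\le C|x-y|^\alpha$ for some $\alpha>0$. By the theorems of Dudley and Fernique [LeT], $G$ has a continuous version with $\mathbb E\|G\|_\infty^2<\infty$.

Since $C(\Omega)$ is separable, $E_K$ is the common kernel of countably many measures $\nu$. Each satisfies $\mathbb E(\int G\,d\nu)^2=\iint K\,d\nu\,d\nu=0$. Hence $G\in E_K$ almost surely.

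Thus $K=\mathbb E[G\otimes G]$ is a Bochner integral in the projective tensor product of $E_K$ with itself. Consequently
$$K(x,y)=\sum_nc_nu_n(x)v_n(y),\qquad \sum_n|c_n|<\infty,$$
with $u_n,v_n$ in the unit ball of $E_K$. Choose positive $t_n\to0$ with $\sum|c_n|/t_n<\infty$. The terms $t_nu_n$ and $c_nv_n/t_n$ satisfy (U-1), and symmetry gives (U-$\infty$). Theorem 3.2 and [Tz] finish the proof. ∎

## 4.2. Min, Gaussian and Matérn Kernels

The min kernel $\min\{x,y\}-xy$ violates (C-PDK), since $\sum_n|\sin n\pi x|/n=\infty$ for $0<x<1$. The construction of [XY] is applied instead to its iterated kernel. However, $E_K$ contains the eigenfunctions $\sin n\pi x$, so it is the space of continuous functions vanishing at $0$ and $1$. By Theorem 3.4, the min kernel itself reproduces every $Z$.

Noncompact domains can be handled by weights. Let $K$ be continuous, symmetric, positive definite and of infinite rank on a locally compact, $\sigma$-compact space. Choose a positive continuous $w$ such that $w(x)$ and $w(x)^2K(x,x)$ vanish at infinity. Then $w(x)K(x,y)w(y)$ extends by zero to a Mercer kernel on the one-point compactification. By (F1), division by $w$ turns an RKBS for this kernel into an isometric RKBS for $K$. So $K$ reproduces every space in Theorem 4.1.

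For a Gaussian or Matérn kernel on $\mathbb R^d$, the Fourier transform is positive, so the sections span a dense subspace of $C_0(\mathbb R^d)$. Theorem 3.4 then applies to the weighted kernel with $\Gamma=\{\infty\}$. Hence these kernels reproduce every $Z$.

# 5. Smooth Kernels

We now drop symmetry and definiteness and take $\Omega=\Omega'=[0,1]^d$. Let $\mathcal C^s$ be the Hölder–Zygmund class. It consists of the restrictions of bounded continuous functions on $\mathbb R^{2d}$ whose differences of an integer order $m>s$ satisfy $\|\Delta_h^mf\|_\infty\le C|h|^s$. For noninteger $s$ this is the usual Hölder class. The positive constants $c,C$ may change from line to line.

## 5.1. Sufficient Smoothness

**Theorem 5.1.** *Let $K\in\mathcal C^s$ have infinite rank.*

1. *If $s>d/2$, then $K$ continuously reproduces every $Z$ with an unconditional basis. If $K$ is also universal, it continuously reproduces every $Z$.*
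2. *If $K$ is universal, $1<p<\infty$ and $s>d/\max(p,q)$, then $K$ continuously reproduces $\ell_p$.*

*Proof.* We expand $K$ by multilevel interpolation. After decreasing $s$ slightly, we may assume it is not an integer.

Let $I_j$ be interpolation at equally spaced nodes by continuous piecewise tensor polynomials of degree $m>s$, on the dyadic cubes of side $2^{-j}$. Put $I_{-1}=0$. There are at most $C2^{jd}$ nodes, and the cardinal functions satisfy $\sum_k|L_{jk}|\le C$. The ranges of the $I_j$ are nested, so $I_j-I_{j-1}=I_j(I-I_{j-1})$.

Taylor's formula gives $\|(I-I_j)K(\cdot,y)\|_\infty\le C2^{-js}$ uniformly in $y$. Hence
$$K(x,y)=\sum_{j,k}L_{jk}(x)g_{jk}(y),\qquad \|g_{jk}\|_\infty\le C2^{-js},$$
where each $g_{jk}$ is a finite combination of sections.

Let $2\le r<\infty$ and $0<\varepsilon<s-d/r$. Enumerate $2^{-j\varepsilon}L_{jk}$ as $\phi_n$ and $2^{j\varepsilon}g_{jk}$ as $\psi_n$. Then
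$$\sum_n|\phi_n|\ \text{converges uniformly},\qquad \psi_n\in F_K,\qquad \sum_n\|\psi_n\|_\infty^r<\infty. \tag{5.1}$$

For a universal kernel this gives (U-$r$). Exchanging the variables gives the assumption for the conjugate exponent. Taking $r=\max(p,q)$ proves 2.

For 1, take $r=2$. We must replace the $\phi_n$ by elements of $E_K$. Let $P$ be the orthogonal projection of $\ell_2$ onto the closed span of the vectors $\psi(y)=(\psi_n(y))$. Put $\tilde\phi(x)=P(\phi_n(x))_n$. This map is continuous into $\ell_2$, and $K(x,y)=\sum\tilde\phi_n(x)\psi_n(y)$. Each row of $P$ is a limit of combinations of the $\psi(y)$, so each $\tilde\phi_n$ is a uniform limit of combinations of sections. Thus (U-2) holds.

Next choose a positive sequence $\sigma\in\ell_2$ with $\|\psi_n\|_\infty/\sigma_n\to0$. By the Cauchy–Schwarz inequality, the terms $\sigma_n\tilde\phi_n$ and $\psi_n/\sigma_n$ satisfy (U-$\infty$). Exchanging the variables gives (U-1). Statement 1 follows from Theorem 3.2, [Tz] and Theorem 3.4. ∎

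## 5.2. Sharpness

The counterexamples below make no continuity or boundedness assumption on the feature maps.

Let $\theta$ be the $d$-fold tensor power of a compactly supported orthonormal wavelet of class $C^m$, $m>d$, with $\operatorname{supp}\theta\subseteq[0,2^l]^d$. It has mean zero. Its normalized dyadic dilates and translates are orthonormal in $L^2$ and form an unconditional basic sequence in $L^{3/2}$ [Me, Chapter 6].

For $j>l$, partition $\Omega$ into $N_j=2^{(j-l)d}$ equal dyadic cubes. Let $\theta_{ja}(x)=\theta(2^jx-k_{ja})$, where $2^{-j}k_{ja}$ is the lower corner of the $a$th cube. Then $\theta_{ja}$ is supported in that cube. For matrices $M_j$ with entries in $[-1,1]$ and $0<s\le d/2$, put
$$K(x,y)=\sum_{j>l}2^{-js}\sum_{a,b=1}^{N_j}M_j(a,b)\,\theta_{ja}(x)\theta_{jb}(y). \tag{5.2}$$
The $m$th difference of the $j$th term is at most $C2^{-js}\min\{1,(2^j|h|)^m\}$. Hence $K\in\mathcal C^s$. We write $\|\cdot\|_{S_t}$ for the Schatten norms.

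**Lemma 5.2.** *There is $c>0$ with the following property. For every even $N$ there are a subspace $W\subseteq\mathbb R^N$ and an $N\times N$ matrix $M$, with rows and columns in $W$, such that*
$$\|w\|_1\ge c\sqrt N\|w\|_2\quad(w\in W),\qquad \max|M(a,b)|\le1,\qquad \|M\|_{S_1}\ge cN^{3/2}.$$

*Proof.* Kashin's theorem [Ka] gives a subspace $W$ of dimension $n=N/2$ satisfying the first inequality. Let the columns of $U$ be an orthonormal basis of $W$. Let $G$ be an $n\times n$ standard Gaussian matrix, and put $A=UGU^{\mathsf T}$.

The entries of $A$ are centred and jointly Gaussian, with variances at most $1$. Šidák's inequality [Ši] gives
$$\mathbb P\big(\max|A(a,b)|\le t\big)\ge\mathbb P(|g|\le t)^{4n^2},$$
where $g$ is a standard Gaussian variable. For a large absolute constant $t$, this exceeds $e^{-n^2/32}$.

We have $\mathbb E\|G\|_{S_2}^2=n^2$ and $\mathbb E\|G\|_{S_4}^4\le3n^3$. Hölder's inequality gives $n^2\le(\mathbb E\|G\|_{S_1})^{2/3}(3n^3)^{1/3}$, so $\mathbb E\|G\|_{S_1}\ge n^{3/2}/2$. The trace norm is $\sqrt n$-Lipschitz for the Euclidean norm of the entries. By Gaussian concentration [LeT],
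$$\mathbb P\big(\|G\|_{S_1}<n^{3/2}/4\big)\le e^{-n^2/32}.$$
Since $\|A\|_{S_1}=\|G\|_{S_1}$, some realization of $M=A/t$ has all the required properties. ∎

**Theorem 5.3.** *There is a kernel of infinite rank in $\mathcal C^{d/2}$ that reproduces no space with an unconditional basis.*

*Proof.* We construct a kernel that is not of trace class, and show that an unconditional basis would force it to be.

Use (5.2) with $s=d/2$ and with $W_j,M_j$ from Lemma 5.2. The integral operator on $L^2(\Omega)$ is the orthogonal sum of the matrices $2^{-3jd/2}M_j$. Their trace norms are bounded below, so the operator is not of trace class. In particular, $K$ has infinite rank.

Let $\mathcal W_j=\{\sum_aw_a\theta_{ja}:w\in W_j\}$, and let $\mathcal W$ be the closed span of these spaces in $L^2(\Omega)$. All sections of $K$ lie in $\mathcal W$. By Lemma 5.2 and the disjointness of the supports, $\|f_j\|_1\ge c\|f_j\|_2$ for $f_j\in\mathcal W_j$.

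For a finite sum $f=\sum f_j$, unconditionality and the cotype 2 inequality in $L^{3/2}$ give
$$\|f\|_1^{1/3}\|f\|_2^{2/3}\ge\|f\|_{3/2}\ge c\Big(\sum_j\|f_j\|_{3/2}^2\Big)^{1/2}\ge c\|f\|_2.$$
Hence $\|f\|_1\ge2\kappa\|f\|_2$ on $\mathcal W$ for some $\kappa>0$. By the Cauchy–Schwarz inequality,
$$\int_A|f|\ge\kappa\|f\|_2\qquad\text{whenever }f\in\mathcal W\text{ and }|\Omega\setminus A|\le\kappa^2. \tag{5.3}$$
By (5.3) and Egorov's theorem, a pointwise convergent sequence in $\mathcal W$ converges in $L^2$. So the functions that agree almost everywhere with an element of $\mathcal W$ form a space closed under pointwise limits of sequences.

Suppose that $K$ is the two-sided reproducing kernel of a space $\mathcal B$ with an unconditional basis $(\phi_n)$ and coordinate functionals $(\psi_n)$. By (F2), all $\phi_n$ and $\psi_n$ lie in $\mathcal W$. By (F3) and unconditionality,
$$\sum_n|\phi_n(x)\psi_n(y)|\le C\|K(x,\cdot)\|_{\mathcal B^*}\|K(\cdot,y)\|_{\mathcal B}.$$
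Each norm on the right is finite, and by separability it is a countable supremum of measurable functions. So both norms are bounded on some set $A$ with $|\Omega\setminus A|\le\kappa^2$. By (5.3),
$$\kappa^2\sum_n\|\phi_n\|_2\|\psi_n\|_2\le\int_A\int_A\sum_n|\phi_n(x)\psi_n(y)|\,dx\,dy<\infty.$$
Thus $K(x,y)=\sum\phi_n(x)\psi_n(y)$ is of trace class, a contradiction. ∎

**Theorem 5.4.** *Let $1<p<\infty$ and $r=\max(p,q)$. There is a symmetric universal kernel in $\mathcal C^{d/r}$ that does not reproduce $\ell_p$.*

*Proof.* The even levels of (5.2) will supply the obstruction, and the odd levels will supply universality. Let $K_0$ be (5.2) with $s=d/r$. For even $j$ take $M_j$ to be the symmetric Sylvester–Hadamard matrix, and for odd $j$ take $M_j=0$.

Choose $f_k\in C_c^\infty(\mathbb R^d)$ whose restrictions are dense in $C(\Omega)$. Choose orthonormal functions $\eta_k$, each a finite combination of the $\theta_{ja}$ with odd $j$, such that $\eta_k\perp f_1,\dots,f_k$. Put
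$$K(x,y)=K_0(x,y)+\sum_k\varepsilon_k\big(f_k(x)\eta_k(y)+\eta_k(x)f_k(y)\big).$$
Here $\varepsilon_k>0$ decreases so quickly that the series converges in $C^m$ and $\sum_{i>k}\varepsilon_i\|f_i\|_\infty\|\eta_i\|_\infty\le\varepsilon_k/k$. Then $\varepsilon_k^{-1}\int K(\cdot,y)\eta_k(y)\,dy$ lies in $E_K$ and is within $1/k$ of $f_k$. So $K$ is symmetric, universal and of class $\mathcal C^{d/r}$.

Suppose that $K$ reproduces $\ell_p$. Let $K(x,y)=\sum\phi_n(x)\psi_n(y)$ be the expansion from (F3) for the unit vector basis. By (F1) and reflexivity, the sections span dense subspaces of both $\mathcal B$ and $\mathcal B^*$. Therefore
$$\|(\phi_n(x))\|_q=\|K(x,\cdot)\|_{\mathcal B^*},\qquad \|(\psi_n(y))\|_p=\|K(\cdot,y)\|_{\mathcal B}$$
are finite-valued suprema of continuous functions. By Baire's theorem they are bounded on dyadic cubes $A$ and $A'$, respectively. Hölder's inequality gives
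$$\sum_n\|\phi_n\|_{L^q(A)}\|\psi_n\|_{L^p(A')}<\infty. \tag{5.4}$$

For large even $j$, write $N=N_j$. Let $I$ and $I'$ index the cubes of level $j$ inside $A$ and $A'$, so that $|I|,|I'|\ge cN$. Put
$$\alpha_n=\Big(2^{jd}\int\phi_n\theta_{ja}\Big)_{a\in I},\qquad \beta_n=\Big(2^{jd}\int\psi_n\theta_{jb}\Big)_{b\in I'}.$$
Let $H$ be the $I\times I'$ submatrix of $M_j$. Integrating the expansion against $\theta_{ja}(x)\theta_{jb}(y)$ gives $2^{-js}H=\sum_n\alpha_n\beta_n^{\mathsf T}$.

By Hölder's inequality,
$$N^{-1/q}\|\alpha_n\|_q\le C\|\phi_n\|_{L^q(A)},\qquad N^{-1/p}\|\beta_n\|_p\le C\|\psi_n\|_{L^p(A')}.$$
For fixed $n$, the left sides tend to zero as $j\to\infty$. This holds for continuous functions because $\theta$ has mean zero, and in general by density. By (5.4) and dominated convergence, $\sum_n\|\alpha_n\|_q\|\beta_n\|_p=o(N)$.

The entries of $H$ are $\pm1$, and its Euclidean operator norm is at most $\sqrt N$. Hence
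$$cN^{2-1/r}\le2^{-js}|I||I'|=\sum_n\alpha_n^{\mathsf T}H\beta_n\le N^{1/2}N^{1/2-1/r}\sum_n\|\alpha_n\|_q\|\beta_n\|_p=o(N^{2-1/r}).$$
This is a contradiction. ∎

**Remark 5.5.** Let $p\ne2$. By (5.1), applied in one variable or the other, the kernel of Theorem 5.3 has an expansion with continuous terms for which the series in (C-$p$) converge uniformly. Yet it does not reproduce $\ell_p$. So summability alone is insufficient in Theorems 3.1 and 3.2.

*Comparisons:* In the Hilbert space theory of trace class operators and Schur multipliers, the exponent $d/2$ is classical [BS]. The use of an $L^1$ estimate to exclude unconditional bases follows the idea of Gordon and Lewis [GL]. Theorems 5.1 and 5.3 show that $d/2$ is the threshold for every space with an unconditional basis. Theorems 5.1 and 5.4 show that universality lowers it to exactly $d/\max(p,q)$ for $\ell_p$.

# 6. Concluding Remarks

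The independence of a generalized Mercer expansion can be achieved by changing the expansion, provided that it takes its values in ambient spaces for the kernel. For positive definite kernels, continuity and infinite rank suffice when $1<p<\infty$. The min, Gaussian and Matérn kernels place no restriction on the isometric type of a separable infinite dimensional RKBS.

These are existence results. They do not provide the closed-form bases that make the examples of [XY] convenient for computation. We also do not know whether Theorem 3.1 has an analogue for $p=1,\infty$ without continuity, or whether $s>d/2$ suffices for every $Z$ when the kernel is not universal.

# Bibliography

[BG] R. G. Bartle and L. M. Graves, *Mappings between function spaces*, Trans. Amer. Math. Soc. 72 (1952).

[BS] M. Sh. Birman and M. Z. Solomyak, *Estimates of singular numbers of integral operators*, Russian Math. Surveys 32 (1977).

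[Co] C. Coine, *Schur multipliers on $\mathcal B(L^p,L^q)$*, arXiv:1703.08128.

[DJT] J. Diestel, H. Jarchow and A. Tonge, *Absolutely Summing Operators*, Cambridge University Press, 1995.

[FHY] G. E. Fasshauer, F. J. Hickernell and Q. Ye, *Solving support vector machines in reproducing kernel Banach spaces with positive definite functions*, Appl. Comput. Harmon. Anal. 38 (2015).

[FJPS] V. P. Fonf, W. B. Johnson, A. M. Plichko and V. V. Shevchyk, *Covering a compact set in a Banach space by an operator range of a Banach space with basis*, Trans. Amer. Math. Soc. 358 (2006).

[FT] T. Figiel and N. Tomczak-Jaegermann, *Projections onto Hilbertian subspaces of Banach spaces*, Israel J. Math. 33 (1979).

[GL] Y. Gordon and D. R. Lewis, *Absolutely summing operators and local unconditional structures*, Acta Math. 133 (1974).

[He] T. J. Heeringa, *Characterization of the reproducing structure of the Bessel potential spaces beyond $p=2$*, arXiv:2603.26979.

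[Jo] W. B. Johnson, *Factoring compact operators*, Israel J. Math. 9 (1971).

[JT] S. Jeong and A. Townsend, *Extending Mercer's expansion to indefinite and asymmetric kernels*, arXiv:2409.16453.

[Ka] B. S. Kashin, *Diameters of some finite-dimensional sets and classes of smooth functions*, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977).

[LeT] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

[LT] J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces I*, Springer, 1977.

[LZZ] R. Lin, H. Zhang and J. Zhang, *On reproducing kernel Banach spaces: generic definitions and unified framework of constructions*, arXiv:1901.01002.

[Me] Y. Meyer, *Wavelets and Operators*, Cambridge University Press, 1992.

[MXZ] C. A. Micchelli, Y. Xu and H. Zhang, *Universal kernels*, J. Mach. Learn. Res. 7 (2006).

[Pi] G. Pisier, *Holomorphic semi-groups and the geometry of Banach spaces*, Ann. of Math. 115 (1982).

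[Ši] Z. Šidák, *Rectangular confidence regions for the means of multivariate normal distributions*, J. Amer. Statist. Assoc. 62 (1967).

[SZH] G. Song, H. Zhang and F. J. Hickernell, *Reproducing kernel Banach spaces with the $\ell^1$ norm*, Appl. Comput. Harmon. Anal. 34 (2013).

[Tz] L. Tzafriri, *On Banach spaces with unconditional bases*, Israel J. Math. 17 (1974).

[WSZ] T. Wang, G. Song and H. Zhang, *Reproducing kernel (quasi-)Banach spaces with the $\ell^p$ coefficient norms*, arXiv:2611.08032.

[XY] Y. Xu and Q. Ye, *Generalized Mercer kernels and reproducing kernel Banach spaces*, Mem. Amer. Math. Soc. 258 (2019); arXiv:1412.8663.

[ZXZ] H. Zhang, Y. Xu and J. Zhang, *Reproducing kernel Banach spaces for machine learning*, J. Mach. Learn. Res. 10 (2009).
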